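\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{defn}[equation]{Definition}

\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\KK}{\mathbb K}
\newcommand{\HH}{\widetilde{\mathrm H}}
\DeclareMathOperator{\pdim}{pdim}

\title{A Rank Bound for Syzygies of Random Flag Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Erman and Yang's theorem that the Stanley-Reisner
ideals of random flag complexes exhibit Ein-Lazarsfeld nonvanishing. A count of
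linearly independent vectors takes the place of the search for octahedra and of
the second moment method. We also give a short proof, with a corrected constant,
of their theorem on the first row of the Betti table.
\end{abstract}

\maketitle

\setcounter{section}{1}

Using only linear algebra and first moments, we reprove the main theorem
of~\cite{EY} on the asymptotic syzygies of random flag complexes.

Let $G\sim G(n,p)$ be the random graph on $[n]=\{1,\dots,n\}$ whose edges appear
independently with probability $p$. The cliques of $G$ are the faces of a
simplicial complex $\Delta\sim\Delta(n,p)$, and this has a Stanley-Reisner ideal
$I_\Delta$ in $S=\KK[x_1,\dots,x_n]$, where $\KK$ is any field. For a graded
$S$-module $M$, the density of the $k$th row of the Betti table is
\[
\rho_k(M):=\frac{\#\{\,0\le i\le \pdim(M) : \beta_{i,i+k}(M)\neq 0\,\}}{\pdim(M)+1}.
\]
Ein and Lazarsfeld~\cite{EL} proved that $\rho_1,\dots,\rho_d$ tend to $1$ along
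increasingly positive embeddings of a smooth projective variety of dimension $d$.
Erman and Yang found the following random analogue. Here $f\ll g$ means that
$f/g\to0$ as $n\to\infty$.

\begin{theorem}[{\cite[Theorem~1.3]{EY}}]\label{thm:nonvanishing}
Let $r\geq 1$ be fixed, suppose that $n^{-1/r}\ll p\ll 1$, and let
$\Delta\sim\Delta(n,p)$. Then $\rho_k(S/I_\Delta)\to1$ in probability for every
$1\le k\le r+1$.
\end{theorem}

The original proof finds an induced octahedral sphere of dimension $k-1$ in
$\Delta$, and then enlarges its vertex set without destroying its homology. Most
of the work goes into finding the sphere, which requires a variance bound over
all the ways that two copies can overlap.\footnote{We refer throughout to the
arXiv version of~\cite{EY}. Its variance bound, Lemma~3.4, assumes
$np^{k-1/2}\to\infty$. To cover the whole range $np^{k-1}\to\infty$ by that
method, one also uses that the graph of the octahedron is balanced, as
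in~\cite{Kahle}.} One can instead quote the threshold theorem for balanced
subgraphs, as Kahle does in~\cite[Theorem~3.5]{Kahle}, but this moves the same
computation into the reference.

Our proof never identifies a cycle. It rests on one observation: the $k$-cliques
that lie on no cycle have linearly independent boundaries, so there are no more
of them than there are $(k-1)$-cliques. By symmetry, once $k$-cliques are expected
to far outnumber $(k-1)$-cliques, any prescribed $k$-clique is very likely to lie
on a cycle. We therefore pick one $k$-clique greedily. A cycle through it cannot
become a boundary as long as we avoid the common neighbors of the clique, and
there are only $o(n)$ of those.

Nothing is counted from below, so no variance or concentration estimate is
needed, and no homology group is computed. The outside inputs are Hochster's
formula, Hilbert's Syzygy Theorem, and Markov's inequality. The argument also
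lets $k$ grow with $n$; see Remark~\ref{rmk:effective}.

Several ingredients come from earlier work. Enlarging one vertex set to fill a
row of the Betti table is the strategy of~\cite{EY}, and it resembles the monomial
method of Ein, Erman, and Lazarsfeld~\cite{EELquick}. Kahle uses a clique with no
common neighbor to protect a homology class~\cite[Theorem~3.5]{Kahle}. He also
obtains homology by comparing face numbers, together with their
concentration~\cite[Theorem~3.8]{Kahle}. The link between the rank of a boundary
map and the chance that a face closes a cycle underlies the shadows studied by
Linial and Peled~\cite{LP}. Our contribution is to apply the rank count to a single
greedily chosen clique, which is what removes the need for concentration. For
finer results on these Betti tables when $p=n^{-\alpha}$, see Dochtermann and
Newman~\cite{DN}.

\medskip

Erman and Yang also show that, for $p=c/n$, the middle of the first row behaves
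like a multiple of the binomial coefficients, as predicted in~\cite{EELrandom}.
This too has a short proof, which shows that the constant $\frac{1-c}{2}$
in~\cite[Theorem~1.4]{EY} must be changed (see Remark~\ref{rmk:constant}).

\begin{theorem}\label{thm:normal}
Let $0<c<2$ be fixed and let $\Delta\sim\Delta(n,\frac cn)$. For integers
$i_n=n/2+o(n)$, we have
\[
\frac{\beta_{i_n,i_n+1}(S/I_\Delta)}{n\binom{n}{i_n}}\longrightarrow\frac{4-c}{8}
\]
in probability.
\end{theorem}

\begin{cor}\label{cor:normal}
If moreover $i_n=\frac n2+\frac{a\sqrt n}{2}+o(\sqrt n)$ for a constant $a$, then
\[
\frac{\sqrt{2\pi}}{(1-\frac c4)\,2^n\sqrt n}\cdot\beta_{i_n,i_n+1}(S/I_\Delta)
\longrightarrow e^{-a^2/2}
\]
in probability.
\end{cor}

Section~\ref{sec:background} fixes notation and records a criterion for a Betti
number to be nonzero. Section~\ref{sec:rank} contains the rank bound, and
Section~\ref{sec:nonvanishing} deduces Theorem~\ref{thm:nonvanishing}.
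Section~\ref{sec:normal}, which is independent of these arguments, proves
Theorem~\ref{thm:normal} and Corollary~\ref{cor:normal}.

\section{Background and Notation}\label{sec:background}

An event holds \emph{with high probability} if its probability tends to $1$ as
$n\to\infty$. A $k$-clique has $k$ vertices, so it is a face of dimension $k-1$.
We use reduced simplicial chains with coefficients in $\KK$; thus the empty set is
the unique $0$-clique. For $W\subseteq[n]$, let $\Delta|_W$ be the induced
subcomplex. Hochster's formula~\cite[Theorem~5.5.1]{BH} states that
\begin{equation}\label{eqn:hochster}
\beta_{i,i+k}(S/I_\Delta)=\sum_{W\subseteq[n],\ |W|=i+k}\dim_\KK\HH_{k-1}(\Delta|_W).
\end{equation}

\begin{defn}
A $k$-clique $\sigma$ \textbf{lies on a cycle} of a flag complex if it has a
nonzero coefficient in some $(k-1)$-chain $z$ of that complex with $\partial z=0$.
We allow $z$ to be a boundary.
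\end{defn}

\begin{lemma}\label{lem:criterion}
Let $\sigma$ be a $k$-clique of $\Delta$, and let $U\subseteq[n]\setminus\sigma$
have $i$ elements. If $\sigma$ lies on a cycle of $\Delta|_{\sigma\cup U}$ and no
vertex of $U$ is adjacent to all of $\sigma$, then
$\beta_{i,i+k}(S/I_\Delta)\neq0$.
\end{lemma}

\begin{proof}
No larger face of $\Delta|_{\sigma\cup U}$ contains $\sigma$, so $\sigma$ has
coefficient zero in every boundary. The given cycle is therefore nonzero in
$\HH_{k-1}(\Delta|_{\sigma\cup U})$, and we apply~\eqref{eqn:hochster}.
\end{proof}

\section{Rank Bound}\label{sec:rank}

\begin{lemma}[Rank Bound]\label{lem:rank}
Let $k,m\geq1$ and $p>0$. Let $\Gamma\sim\Delta(m+k,p)$, and fix a set $\sigma$ of
$k$ vertices. Then
\[
\bP\big[\sigma\text{ lies on no cycle of }\Gamma\ \big|\ \sigma\text{ is a clique}\big]
\le\frac{k}{(m+1)p^{k-1}}.
\]
\end{lemma}

\begin{proof}
Call this probability $q$; by symmetry it does not depend on $\sigma$. The
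$k$-cliques that lie on no cycle have linearly independent boundaries, because a
nontrivial relation would be a cycle through one of them. These boundaries belong
to the vector space with basis the $(k-1)$-cliques. Hence
\[
\#\{k\text{-cliques lying on no cycle}\}\le\#\{(k-1)\text{-cliques}\}.
\]
Taking expectations gives
\[
\binom{m+k}{k}p^{\binom k2}\,q\le\binom{m+k}{k-1}p^{\binom{k-1}{2}},
\]
which is the claimed bound.
\end{proof}

\begin{example}
For $k=2$, the edges that lie on no cycle are the bridges, and a graph has no more
bridges than vertices. So when the average degree is large, a typical edge is not
a bridge. Lemma~\ref{lem:criterion} turns such an edge into a syzygy in the second
row, provided that we leave out the vertices forming a triangle with it.
\end{example}

\section{Asymptotic Nonvanishing}\label{sec:nonvanishing}

\begin{proof}[Proof of Theorem~\ref{thm:nonvanishing}]
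Fix $k$ and $\epsilon>0$. Since $np^{k-1}\geq np^r\to\infty$ and $p\to0$, we have
$p^{1-k}\ll\min\{n,p^{-k}\}$. Let $m$ be the geometric mean of these two
quantities, rounded up. Then
\[
mp^{k-1}\to\infty,\qquad mp^k\to0,\qquad m/n\to0.
\]
For large $n$, fix disjoint sets $V_1,\dots,V_k,B\subseteq[n]$ of size $m$, and
put $V=V_1\cup\dots\cup V_k$.

\smallskip
\emph{Choose a clique.} For $j=1,\dots,k$, let $v_j$ be the first vertex of $V_j$
that is adjacent to all of $v_1,\dots,v_{j-1}$. Each step looks at new pairs of
vertices, so step $j$, if reached, fails with probability
$(1-p^{j-1})^m\le e^{-mp^{k-1}}\to0$. Thus with high probability we obtain a
clique $\sigma=\{v_1,\dots,v_k\}$. Condition on any outcome of $G|_V$ for which
this happens. The pairs not contained in $V$ are still edges independently with
probability $p$.

\smallskip
\emph{Put it on a cycle.} The complex $\Delta|_{\sigma\cup B}$ is now distributed
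as $\Delta(m+k,p)$ conditioned on $\sigma$ being a clique. By
Lemma~\ref{lem:rank}, with high probability $\sigma$ lies on a cycle of
$\Delta|_{\sigma\cup B}$.

\smallskip
\emph{Avoid its common neighbors.} Let $N$ be the set of vertices outside $V$ that
are adjacent to all of $\sigma$. We have $\bE|N\cap B|=mp^k\to0$ and
$\bE|N|\le np^k\ll n$. By Markov's inequality, with high probability
$N\cap B=\emptyset$ and $|N|\le\epsilon n$.

\smallskip
When these events occur, Lemma~\ref{lem:criterion} applies to every $U$ with
$B\subseteq U\subseteq[n]\setminus(V\cup N)$. It follows that
\[
\beta_{i,i+k}(S/I_\Delta)\neq0\qquad\text{for all }m\le i\le n-km-\epsilon n.
\]
Since $\pdim(S/I_\Delta)\le n$ and $m/n\to0$, we conclude that
$\rho_k(S/I_\Delta)\geq1-2\epsilon$ with high probability.
\end{proof}

\begin{remark}\label{rmk:effective}
Replace $\epsilon n$ by any $t>0$ and add up the failure probabilities, using
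$e^{-x}\le1/x$. For all $k,m\geq1$ with $(k+1)m\le n$, and all $0<p\le 1$, we get
\[
\bP\big[\beta_{i,i+k}(S/I_\Delta)\neq0\text{ for all }m\le i\le n-km-t\big]
\geq1-\frac{2k}{mp^{k-1}}-mp^k-\frac{np^k}{t}.
\]
In particular, $\rho_k(S/I_\Delta)\to1$ in probability even for $k=k(n)$, as long
as $kp\to0$ and $np^{k-1}\gg k^2$. Indeed, we may then take $t=n\sqrt p$ and
$kp^{1-k}\ll m\ll\min\{n/k,\,p^{-k}\}$.

The argument gives no information for $i<m$. It therefore does not recover the
thresholds for individual Betti numbers in~\cite[Theorem~1.6]{EY}, and it shows
that those thresholds are not needed for Theorem~\ref{thm:nonvanishing}.
\end{remark}

\section{Binomial Behavior of the First Row}\label{sec:normal}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Put $j=i_n+1$ and $p=c/n$. For $W\subseteq[n]$, let $e(W)$ be the number of edges
of the graph $G|_W$ and let $b(W)$ be the dimension of its cycle space. If
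$|W|=j$, then Euler's formula gives
\[
\dim\HH_0(\Delta|_W)=j-1-e(W)+b(W).
\]
We average this over all such $W$. Each edge lies in $\binom{n-2}{j-2}$ of them,
so~\eqref{eqn:hochster} yields
\begin{equation}\label{eqn:average}
\frac{\beta_{j-1,j}(S/I_\Delta)}{\binom nj}
=j-1-\frac{j(j-1)}{n(n-1)}\,e([n])+\bar b,
\end{equation}
where $\bar b\geq0$ is the average of the $b(W)$.

Now $b(W)$ is at most the number of circuits in $G|_W$. Hence
$\bE[\bar b]\le\sum_{\ell\geq3}(jp)^\ell$, which stays bounded for large $n$
because $jp\to c/2<1$. So $\bar b/n\to0$ in probability. The variable $e([n])$ is
binomial with mean $c(n-1)/2$ and variance at most its mean, so $e([n])/n\to c/2$
in probability. After division by $n$, the right side of~\eqref{eqn:average}
therefore converges in probability to
$\frac12-\frac14\cdot\frac c2=\frac{4-c}{8}$. Finally,
$\binom nj/\binom n{i_n}=\frac{n-i_n}{i_n+1}\to1$.
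\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normal}]
By the de Moivre-Laplace theorem,
$\binom n{i_n}=(1+o(1))\frac{2^{n+1}}{\sqrt{2\pi n}}e^{-a^2/2}$. Substitute this
into Theorem~\ref{thm:normal}.
\end{proof}

\begin{remark}\label{rmk:constant}
In the proof of~\cite[Proposition~6.2]{EY}, the number of $i$-element sets
containing a given edge is taken to be $\binom n{i-2}$ rather than
$\binom{n-2}{i-2}$. Near $i=n/2$ these differ by a factor tending to $4$. This
accounts for the constant $\frac12-\frac c2$ there in place of $\frac12-\frac c8$,
and for the corresponding factor $1-c$ in~\cite[Corollary~1.5]{EY}. The
qualitative conclusion is unaffected.

As a check, the first example plotted in~\cite[Figure~2]{EY} has $n=10$ and
$\beta_{1,2}=44$, so its graph has one edge. Equation~\eqref{eqn:average} gives
$\beta_{5,6}=5\binom{10}{6}-\binom84=980$, which is the plotted value.
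\end{remark}

\end{document}
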